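\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bh}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title[Distribution of a length function]{The Distribution of a Length Function on the Boundary of a Hyperbolic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the time that a geodesic leaving the totally geodesic boundary of a hyperbolic $n$-manifold at a right angle needs to return to the boundary. Vlamis proved that the moments of $L$ are finite when the manifold is compact. We show that they are finite exactly when the manifold has finite volume. In that case the moment generating function is meromorphic in the whole plane, which gives a complete asymptotic expansion of the moments, and the moments determine the orthospectrum up to a common factor in the multiplicities. We also express the probability that $L>t$ through the small eigenvalues of the Laplacian, with an error of at most $C_n(1+t)e^{-(n-1)t/2}$, where $C_n$ depends only on the dimension. For surfaces this bound is optimal, including the factor $t$.
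\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, orientable, complete hyperbolic $n$-manifold, $n\geq2$, whose boundary is nonempty, totally geodesic and of finite volume $V=V(\partial M)$. These are standing assumptions; neither $M$ nor $\partial M$ has to be compact. An \emph{orthogeodesic} is an oriented geodesic arc meeting $\partial M$ perpendicularly at both ends. The lengths of these arcs, with multiplicity, form the \emph{orthospectrum} $|O_M|$.

For $x\in\partial M$, let $L(x)\in(0,\infty]$ be the length of the maximal geodesic in $M$ that starts at $x$ normal to the boundary. We regard $L$ as a random variable for the probability measure $dm=dV/V$, and write
\[
A_k(M)=E[L^k],\qquad T(t)=m(L>t),\qquad M_L(z)=E[e^{zL}]
\]
for its moments, its tail and its moment generating function. For compact $M$, Vlamis \cite{V} proved that every $A_k(M)$ is finite and is a sum over the orthospectrum. We begin by replacing compactness with a necessary and sufficient condition.

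\begin{Thm}\label{finite}
The following are equivalent: {\rm(i)} $\Vol(M)<\infty$; {\rm(ii)} $A_1(M)<\infty$; {\rm(iii)} $A_k(M)<\infty$ for all $k$; {\rm(iv)} $M_L(z)<\infty$ for some $z>0$.
\end{Thm}

Let $V_c$ be the volume of the set of $x\in\partial M$ whose normal arc lifts to an arc between two boundary hyperplanes that are tangent at infinity. It vanishes when $\partial M$ is compact. Let $\Omega_j$ be the volume of the unit $j$-sphere.

\begin{Thm}\label{ortho}
If $M$ has finite volume, then for all $k\geq0$
\[
A_k(M)=\frac{(n-2)V_c}{V}\int_0^1u^{n-3}\artanh^k(u)\,du+\frac1V\sum_{\ell\in|O_M|}F_{n,k}(\ell),
\]
where the first term is omitted for $n=2$, and
\[
F_{n,k}(\ell)=\Omega_{n-2}\int_0^{\log\coth(\ell/2)}\artanh^k(\tanh\ell\cosh r)\sinh^{n-2}(r)\,dr.
\]
Conversely, for any $k_0$, the moments $A_k(M)$ with $k\geq k_0$ determine $V_c/V$ and, for every $\ell$, the multiplicity of $\ell$ in $|O_M|$ divided by $V$.
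\end{Thm}

\noindent
The division by $V$ is unavoidable, since finite covers have the same moments. (The function $F_{n,k}$ in the arXiv version of \cite{V} is $2^k$ times ours; the difference is the factor $\frac12$ in the length formula derived there.)

Next we determine how the moments grow. Write $X=\bh^n/\Gamma$, where $\Gamma$ is the holonomy group of $M$. Let $\delta$ be the Hausdorff dimension of the limit set of $\Gamma$, and put $\beta=n-1-\delta$.

\begin{Thm}\label{growth}
Let $M$ have finite volume. For real $z$, $M_L(z)$ is finite if and only if $z<\beta$. The function $M_L$ extends meromorphically to $\bc$, with a simple pole at $\beta$. There are $C_M>0$ and $\theta<1$ such that
\[
A_k(M)=C_M\,\frac{k!}{\beta^k}\left(1+O(\theta^k)\right).
\]
More generally, each pole $z$ has an associated polynomial $p_z$ such that, for every $R>0$, we have $A_k(M)/k!=\sum_{|z|\leq R}p_z(k)z^{-k}+O(R^{-k})$.
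\end{Thm}

The constants here depend on $M$. Our main estimate has no such dependence. Let $\lambda_0<\lambda_1<\cdots$ be the finitely many distinct eigenvalues of the Laplacian of $X$ below $(n-1)^2/4$. Let $u_j$ be the orthogonal projection of the indicator function $1_M$ to the eigenspace of $\lambda_j$, and set $w_j=\frac2V\int_{\partial M}u_j\,dV$. Let $\psi_\lambda$ be the solution of
\[
\psi''+(n-1)\tanh(t)\,\psi'+\lambda\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]

\begin{Thm}\label{tail}
There is a constant $C_n$, depending only on $n$, such that for every $M$ of finite volume and every $t\geq0$
\[
T(t)=\sum_jw_j\psi_{\lambda_j}(t)+\mathcal E_M(t),\qquad|\mathcal E_M(t)|\leq C_n(1+t)e^{-(n-1)t/2}.
\]
Moreover $\sum_j|w_j|\leq C_n$.
\end{Thm}

\begin{Cor}\label{uniform}
For $n\geq3$ there is a constant $C_n$ such that every $M$ of finite volume satisfies $T(t)\leq C_ne^{-\beta t}$ and $A_k(M)\leq C_n\,k!/\beta^k$ for all $t$ and $k$.
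\end{Cor}

One might hope to remove the factor $1+t$ from Theorem \ref{tail}. For surfaces this is impossible.

\begin{Thm}\label{sharp}
There are $c>0$, finite area surfaces $M_i$ with compact boundary, and times $t_i\to\infty$ such that $|\mathcal E_{M_i}(t_i)|\geq c\,t_ie^{-t_i/2}$.
\end{Thm}

\noindent
This concerns the uniform estimate; a fixed surface may have a smaller error. We do not know whether Theorem \ref{tail} is optimal for $n\geq3$.

The random variable $L$ was introduced in \cite{V}, following the work of Bridgeman and Tan \cite{BT} on the identities of Basmajian \cite{Ba} and Bridgeman--Kahn \cite{BK}. Besides the results above, \cite{V} contains the bound $T(t)=O_M(e^{-\beta t})$ for compact $M$ and a series for $M_L$ near $0$ in dimension three. The cusp term in Theorem \ref{ortho} is the analogue of the one that Vlamis and Yarmola \cite{VY} found for the Bridgeman--Kahn identity. Battista and Souto \cite{BS} recover the orthospectrum of a surface from the related distribution for the Liouville measure.

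The first order behavior of $T$ for a fixed manifold can also be extracted from the orthogeodesic count of Parkkonen and Paulin \cite{PP}; Liu and Vargas Pallete \cite{LV} make such counts uniform along strongly convergent sequences. Expansions over small eigenvalues go back to Huber, Selberg, and Lax and Phillips \cite{LP}. The closest to ours are for a fixed sphere packing: Kontorovich and Lutsko \cite{KL} obtain a square root error for smoothed counts, and Edwards \cite{E} treats sharp counts of circles by integrating an Eisenstein series over a totally geodesic surface. The new features of Theorem \ref{tail} are that no smoothing is needed and that the constant is independent of $M$. Chaubet \cite{Ch} continued the series $\sum e^{-s\ell}$ meromorphically for compact surfaces. Our continuation starts from the resolvent theorem of Guillarmou and Mazzeo \cite{GM}, and the additional work lies in the cusps.

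\section{Kleinian Groups}

From now on we write $S=\partial M$, $d=n-1$ and $\rho=d/2$. The universal cover $\wt M\subset\bh^n$ is the complement of a family of disjoint open half-spaces. Let $\mathcal P$ be the set of hyperplanes bounding them. The manifold $X$ is the union of $M$ and the funnels $(-\infty,0]\times S$, which carry the metric $dt^2+\cosh^2(t)\,g_S$.

If $M$ has finite volume, then $\Gamma$ is geometrically finite and $M$ is the union of a compact set and finitely many cusps (see \cite[\S2]{VY}). In upper half-space coordinates $(y,\xi,h)\in\br\times\br^{d-1}\times(0,\infty)$, an \emph{internal cusp} is a quotient of $\{h\geq H\}$. A \emph{boundary cusp} is a quotient of $\{h\geq H,\ 0\leq y\leq W\}$, whose two walls lie in hyperplanes of $\mathcal P$. The stabilizer of the cusp has a finite index subgroup $\Lambda$ of translations, of rank $d$ or $d-1$ respectively. For $n=2$ there are no boundary cusps, because $V<\infty$.

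We take the Laplacian $\Delta$ of $X$ to be nonnegative. We will use the following two results, in which $M$ has finite volume.

\begin{Thm}[\cite{LP,Su}]\label{LPS}
The spectrum of $\Delta$ in $[0,\rho^2)$ consists of finitely many eigenvalues, all positive. There is one if and only if $\delta>\rho$. In that case $\lambda_0=\delta(d-\delta)$ is simple and has a positive eigenfunction.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.1, Corollary 1.2]{GM}}]\label{GMT}
The resolvent $(\Delta-s(d-s))^{-1}$ extends meromorphically to $s\in\bc$ as a map $C_c^\infty(X)\to C^\infty(X)$. There is a positive function $F$ such that $\#\{\gamma\in\Gamma:\dist(x,\gamma x')\leq r\}\sim F(x)F(x')e^{\delta r}$ as $r\to\infty$.
\end{Thm}

\section{Finite Moments}

Let $n_t(x)\in X$ be the point reached at time $t\in\br$ by the normal geodesic from $x\in S$. It lies in $M$ exactly when $0\leq t\leq L(x)$. For $P\in\mathcal P$, let $\tau_P$ be the signed distance to $P$, positive on the side of $\wt M$. For functions $u$ on $X$ and $f$ on $\br$, define
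\[
\bar u(t)=\int_Su(n_t(x))\,dV(x),\qquad\Theta f=\sum_{P\in\mathcal P}f\circ\tau_P .
\]
The function $\Theta f$ descends to $X$. Unfolding in Fermi coordinates about each $P$ gives
\begin{equation}\label{unfold}
\int_Xu\,\Theta f=\int_\br f\,\bar u\cosh^dt\,dt,\qquad\int_M\Theta f=V\int_0^\infty f\,T\cosh^dt\,dt.
\end{equation}

Seen from $x\in\bh^n$, the half-space cut off by $P$ has normalized visual measure $\omega(\tau_P(x))$, where
\[
\omega(t)=\frac{\Omega_{d-1}}{\Omega_d}\int_t^\infty\sech^du\,du .
\]
The half-spaces are disjoint, so
\begin{equation}\label{visual}
\Theta\omega\leq1\qquad\text{and hence}\qquad\Theta1_{[-R,R]}\leq1/\omega(R).
\end{equation}
This is the source of the uniformity in Theorem \ref{tail}. The next lemma is a variant of Calegari's computation of volume by chimneys \cite{Ca}.

\begin{Lem}\label{mean}
In $[0,\infty]$ we have $\ 2\Vol(M)\leq V A_1(M)\leq\dfrac{d\,\Omega_d}{\Omega_{d-1}}\Vol(M)$.
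\end{Lem}

\begin{proof}
For $t\geq0$ the function
\[
\omega(t)\cosh^dt=\frac{\Omega_{d-1}}{\Omega_d}\int_0^\infty\left(\frac{\cosh t}{\cosh(t+u)}\right)^ddu
\]
decreases from $1/2$ to $\Omega_{d-1}/(d\,\Omega_d)$. Since $A_1=\int_0^\infty T$, the second inequality follows from \eqref{unfold} with $f=\omega$ and \eqref{visual}. For the first, we may assume $A_1<\infty$. Then almost every normal ray from a given $P$ enters another half-space. The endpoints of these rays smoothly parametrize a hemisphere, so the half-spaces cover almost all of the sphere at infinity. Thus $\Theta\omega=1$, and \eqref{unfold} gives $\Vol(M)\leq VA_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are clear, and (ii)$\Rightarrow$(i) is Lemma \ref{mean}. If (i) holds, then $T$ decays exponentially by Theorem \ref{tail} and Lemma \ref{ode}, whose proofs do not use the present theorem. This gives (iv).
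\end{proof}

\section{The Moments as a Sum over the Orthospectrum}

Let $M$ have finite volume. By Lemma \ref{mean}, almost every normal ray from $P\in\mathcal P$ hits some other $Q\in\mathcal P$. If $\dist(P,Q)=\ell>0$, the rays that hit $Q$ start in a ball of radius $\log\coth(\ell/2)$. At distance $r$ from its center we have $\tanh L=\tanh\ell\cosh r$ (see \cite{Ba,V}). These balls project to disjoint balls in $S$, one for each orthogeodesic. In particular, only finitely many elements of $|O_M|$ lie below any given bound.

If $P$ and $Q$ are tangent at infinity, take $P=\{y=0\}$ and $Q=\{y=W\}$. The normal ray from a point of height $h$ hits $Q$ exactly when $h>W$, and then $\tanh L=W/h$. In the corresponding cusp of $S$, the volume above height $h$ is proportional to $h^{-(n-2)}$. Writing $V_d(r)$ for the volume of a ball of radius $r$ in $\bh^d$, we obtain
\begin{equation}\label{law}
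V\,(1-T(t))=V_c\tanh^{n-2}t+\sum_{\ell\in|O_M|,\ \ell<t}V_d\big(\arcosh(\tanh t\coth\ell)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ortho}]
Integrating $L^k$ over the pieces just described gives the formula. For the converse, the product of $t^{k_0}$ with the law of $L$ has a finite exponential moment by Theorem \ref{finite}, so it is determined by its moments. Hence $T$ is determined. For small $t$ the sum in \eqref{law} is empty, so we know $V_c/V$. Divide \eqref{law} by $V$ and subtract the cusp term. The remainder first becomes positive just after the smallest ortholength $\ell$, and its size there gives the multiplicity of $\ell$ divided by $V$. Subtract the contribution of $\ell$ and repeat.
\end{proof}

\section{The Tail as a Sum over the Laplace Spectrum}

In this section $M$ has finite volume, and $C$ denotes constants that depend only on $n$.

\subsection{Radial functions}

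On functions of the signed distance to a hyperplane, the Laplacian acts as $D=-\partial_t^2-d\tanh(t)\,\partial_t$. Thus $D\psi_\lambda=\lambda\psi_\lambda$.

\begin{Lem}\label{ode}
Let $t,\lambda\geq0$. Then $|\psi_\lambda(t)|\leq1$ and $|\psi_\lambda'(t)|\leq\sqrt\lambda$. Furthermore,
\[
|\psi_\lambda(t)|\leq
\begin{cases}
C\,(1+\min(t,1/\sigma))\,e^{-\rho t}&\text{if }\lambda=\rho^2+\sigma^2,\ \sigma\geq0,\\
C\,(1+\min(t,1/\sigma))\,e^{-(\rho-\sigma)t}&\text{if }\lambda=\rho^2-\sigma^2,\ \sigma\geq0.
\end{cases}
\]
\end{Lem}

\begin{proof}
The function $\psi'^2+\lambda\psi^2$ is nonincreasing, which gives the first claim. Put $q=\rho(\rho-1)\sech^2t$. If $\lambda=\rho^2+\sigma^2$, then $v=\psi\cosh^\rho t$ satisfies $v''+(\sigma^2+q)v=0$, so
\[
v(t)=\cos\sigma t-\int_0^t\frac{\sin\sigma(t-u)}{\sigma}\,q(u)v(u)\,du .
\]
Since $\int(1+u)|q|<\infty$, Gronwall's inequality applied to $|v(t)|/(1+\min(t,1/\sigma))$ gives the first bound. For the second, replace $\cos$ and $\sin$ by $\cosh$ and $\sinh$, and estimate $e^{-\sigma t}|v(t)|$ in the same way.
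\end{proof}

Now let $s>\max(\rho,d-1)$, and put $\lambda=s(d-s)$, $a=s/2$ and $b=(s-d+1)/2$. The solution of $Df=\lambda f$ on $[0,\infty)$ that is asymptotic to $e^{-st}$ is the positive function
\[
f_s(t)=(2\cosh t)^{-s}\,{}_2F_1(a,b;s-\rho+1;\sech^2t).
\]
Up to scale it is the only solution in $L^2(\cosh^dt\,dt)$. The connection formula for ${}_2F_1$ at $1$ gives
\[
f_s'(0)=-\frac{2^{1-s}\sqrt\pi\,\Gamma(s-\rho+1)}{\Gamma(a)\Gamma(b)},\qquad
\kappa(s):=-\frac{f_s'(0)}{f_s(0)}=\frac{2\,\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(a)\Gamma(b)}>0.
\]
Integrating the Wronskian relation $(\psi_\lambda/f_s)'=-f_s'(0)f_s^{-2}\cosh^{-d}t$, we find
\begin{equation}\label{cfun}
\psi_\lambda(t)\sim c(s)e^{-(d-s)t},\qquad c(s)=\frac{2^{d-s}\sqrt\pi\,\Gamma(s-\rho)}{\Gamma(a)\Gamma(b)}>0.
\end{equation}

\begin{Lem}\label{dim}
If $n\geq3$, then $\delta>d-1$ and $\delta\geq\rho+1/10$.
\end{Lem}

\begin{proof}
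Let $u$ equal $1$ on $M$ and $f_s(-t)/f_s(0)$ on the funnels. Then
\[
\int_X\left(|\nabla u|^2-\lambda u^2\right)=\kappa(s)V-\lambda\Vol(M).
\]
If this is negative, then $\delta>s$ by Theorem \ref{LPS}. As $\kappa(s)\to0$ when $s\downarrow d-1$, we get $\delta>d-1$, which settles $n\geq4$. For $n=3$ we have $\kappa(s)=s-1$. On each ball or cusp piece of \S4, the proportion of points with $L\leq t$ is at most $\tanh t$. Hence $A_1\geq\log2$, and $\Vol(M)\geq V\log(2)/4$ by Lemma \ref{mean}. So we may take $s=11/10$.
\end{proof}

\subsection{A spectral measure}

Call $u\in L^2(X)$ \emph{$K$-limited} if its spectral support lies in $[0,K^2]$, where $K\geq1$.

\begin{Lem}\label{trace}
If $u$ is $K$-limited, then
\begin{gather}
|\bar u(0)|\leq C\sqrt V K^{1/2}\|u\|,\qquad|\bar u'(0)|\leq C\sqrt VK^{3/2}\|u\|,\label{tr}\\
\int_M\Delta u=\bar u'(0),\qquad\bar u(t)+\bar u(-t)=2\,\overline{\psi_\Delta(t)u}\,(0).\label{green}
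\end{gather}
Here $\psi_\Delta(t)$ is the function $\lambda\mapsto\psi_\lambda(t)$ applied to $\Delta$.
\end{Lem}

\begin{proof}
By Cauchy--Schwarz, \eqref{unfold} and \eqref{visual},
\begin{equation}\label{L2}
\|\bar u\|_{L^2[-R,R]}^2\leq V\|u\|^2/\omega(R)\qquad\text{for every }u\in L^2(X).
\end{equation}
For $f\in C_c^\infty(\br)$, the functions $\Theta f$ and $\Delta\Theta f=\Theta Df$ are bounded and integrable. As $X$ is complete, $\Theta f$ lies in the domain of $\Delta$, and \eqref{unfold} gives $D\bar u=\overline{\Delta u}$. Therefore $\|\bar u\|_{H^2[-1,1]}\leq C\sqrt VK^2\|u\|$. Interpolating with \eqref{L2} gives \eqref{tr}.

Let $\chi$ equal $1$ near $M$, and be a smooth function of $t$ vanishing for $t\leq-1$ on the funnels. Then $\langle\Delta u,\chi\rangle=\langle u,\Delta\chi\rangle$, so
\[
\int_M\Delta u=\int_{-1}^0(\bar u\,D\chi-\chi\,D\bar u)\cosh^dt\,dt=\bar u'(0).
\]

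Finally, put $\mathcal Ig(t)=\int_0^t\cosh^{-d}v\int_0^vg(r)\cosh^dr\,dr\,dv$. Every even $g$ satisfies $g=g(0)-\mathcal IDg$, and $\mathcal I^j$ has norm at most $t^{2j}/(2j)!$ on $C[0,t]$. Iterating, we see that $\psi_\lambda=\sum_j\lambda^j(-\mathcal I)^j1$, and that the even part of $\bar u$ is $\sum_j\overline{\Delta^ju}(0)\,(-\mathcal I)^j1$. This is the last identity.
\end{proof}

For a bounded Borel set $I\subset[0,\infty)$, define
\[
u_I=1_I(\Delta)1_M,\qquad\nu(I)=\frac2V\,\bar u_I(0).
\]
By \eqref{tr}, $\nu$ is a signed measure on each bounded interval. Its restriction to $[0,\rho^2)$ consists of the masses $w_j$ at the points $\lambda_j$.

\begin{Lem}\label{measure}
We have $|\nu|([K^2/4,K^2])\leq C$ for all $K\geq1$, and $|\nu|([0,1/4))\leq C$. For $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{spectral}
\int_0^\infty f\,T\cosh^dt\,dt=\int\hat f\,d\nu,\qquad\text{where }\ \hat f(\lambda)=\int_0^\infty f\,\psi_\lambda\cosh^dt\,dt.
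\end{equation}
\end{Lem}

\begin{proof}
Let $I\subset[K^2/4,K^2]$ be a Borel set. Applying Lemma \ref{trace} to $\Delta^{-1}u_I$ gives
\[
\|u_I\|^2=\int_Mu_I=\big(\overline{\Delta^{-1}u_I}\big)'(0)\leq C\sqrt VK^{-1/2}\|u_I\|.
\]
Thus $\|u_I\|\leq C\sqrt{V/K}$, and \eqref{tr} gives $|\nu(I)|\leq C$. This proves the first claim.

For $I=[0,K^2]$, \eqref{green} says that $\bar u_I(t)+\bar u_I(-t)=V\int_I\psi_\lambda(t)\,d\nu$. As $K\to\infty$, the left side tends to $VT(t)$ in $L^2_{\rm loc}(0,\infty)$ by \eqref{L2}. Since $\hat f=\lambda^{-1}\widehat{Df}=O(1/\lambda)$, we obtain \eqref{spectral}, with an absolutely convergent integral.

Now let $\lambda_j=s(d-s)<1/4$ with $s>\rho$. Then $s>d-1$. As $u_j$ is square integrable on the funnels, $\bar u_j(-t)$ is a multiple of $f_s(t)$ for $t\geq0$. Hence
\[
\kappa(s)\,\bar u_j(0)=\bar u_j'(0)=\lambda_j\int_Mu_j=\lambda_j\|u_j\|^2,
\]
so $w_j\geq0$. Fix $f\geq0$ supported in $(0,1)$ with $\int f\cosh^dt\,dt=1$. By Lemma \ref{ode}, $\hat f\geq1/2$ on $[0,1/4]$. In \eqref{spectral} the left side is at most $1$, and the range $\lambda\geq1/4$ contributes at most $C$ in absolute value. So $\nu([0,1/4))\leq C$.
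\end{proof}

\subsection{Proof of Theorem \ref{tail}}

Lemma \ref{measure} gives $\sum|w_j|\leq C$. By Lemma \ref{ode}, the function $T_0=\sum w_j\psi_{\lambda_j}$ and its derivative are bounded by $C$. So we may assume $t\geq1$.

Put $\eta=e^{-\rho t}$. Choose smooth $f_\pm\geq0$, supported between $t$ and $t\pm\eta$, with
\[
\int f_\pm\cosh^d=1,\qquad\int|Df_\pm|\cosh^d\leq C\eta^{-2}.
\]
By Lemma \ref{ode}, $|\hat f_\pm|\leq C(1+t)e^{-\rho t}$ on $[\rho^2,\rho^2+1]$, and
\[
|\hat f_\pm(\lambda)|\leq Ce^{-\rho t}\min\big(1,(\lambda\eta^2)^{-1}\big)\qquad(\lambda\geq\rho^2+1).
\]
Summing over dyadic intervals with Lemma \ref{measure}, we get
\[
\int_{[\rho^2,\infty)}|\hat f_\pm|\,d|\nu|\leq C\big(1+t+\log(1/\eta)\big)e^{-\rho t}\leq C(1+t)e^{-\rho t}.
\]
The range $[0,\rho^2)$ contributes $\int f_\pm T_0\cosh^d=T_0(t)+O(\eta)$ to \eqref{spectral}. Since $T$ is nonincreasing,
\[
\int f_+T\cosh^d\leq T(t)\leq\int f_-T\cosh^d,
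\]
and the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{uniform}]
Write $\lambda_j=\rho^2-\sigma_j^2$. Then $\sigma_j\leq\sigma_0=\rho-\beta$, and $\sigma_0\geq1/10$ by Lemma \ref{dim}. Apply Lemma \ref{ode} with the factor $1+1/\sigma_j$ if $\sigma_j\geq1/20$, and with the factor $1+t$ otherwise. In both cases $|\psi_{\lambda_j}(t)|\leq Ce^{-\beta t}$. The same bound holds for $\mathcal E_M$, and hence for $T$. Now use $A_k=k\int_0^\infty t^{k-1}T\,dt$.
\end{proof}

\section{The Moment Generating Function}

Again let $M$ have finite volume. We will continue in turn the functions
\begin{gather*}
\Pi(s;x,x')=\sum_{\gamma\in\Gamma}\cosh^{-s}\dist(x,\gamma x'),\qquad U(s,x)=\sum_{P\in\mathcal P}\cosh^{-s}\tau_P(x),\\
Z(s)=\int_0^\infty T\cosh^{d-s}t\,dt,
\end{gather*}
which are defined for $\re s>d$. We say that such a function \emph{continues} if, on each compact set of its other variables, it extends to $\bc$ as a meromorphic function of $s$ with values in continuous functions. Put $B(s)=\int_{\bh^d}\cosh^{-s}r$, where $r$ is the distance to a point. This is a beta integral, and so is meromorphic. The hyperbolic Pythagorean theorem and \eqref{unfold} give
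\begin{equation}\label{chain}
B(s)\,U(s,x)=\int_S\Pi(s;x',x)\,dV(x'),\qquad V\,Z(s)=\int_MU(s,x)\,dx .
\end{equation}

\subsection{Two continuation lemmas}

The first lemma is a locally uniform form of the continuation of Poincar\'e series in \cite{GM}.

\begin{Lem}\label{poincare}
The function $\Pi$ continues.
\end{Lem}

\begin{proof}
Let $x,x'$ range over a ball in $\bh^n$. Let $\Pi'$ be the series with the finitely many $\gamma$ removed for which $\dist(x,\gamma x')<1$ can occur. The resolvent kernel of $\bh^n$ has the form $\sum_{j\geq0}a_j(s)\cosh^{-s-2j}r$, with meromorphic $a_j$ and $a_0\not\equiv0$ \cite[\S3.1]{GM}. Thus $\sum_ja_j(s)\Pi'(s+2j)$ is the resolvent kernel of $X$ minus finitely many explicit terms. By Theorem \ref{GMT} it is meromorphic on $\bc$ as a distribution. It is annihilated by the elliptic operator $\Delta_x+\Delta_{x'}-2s(d-s)$, so it is meromorphic with values in smooth functions. Solving for $\Pi'(s)$ extends $\Pi'$ from any half-plane $\re s>s_0$ to $\re s>s_0-2$.
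\end{proof}

To integrate over cusps we use a Hartogs type argument.

\begin{Lem}\label{hartogs}
Let $G(s,\zeta)$ be holomorphic for $\re s>d$ and $|\zeta|<r$, with values in a Banach space. Suppose that $G$ extends meromorphically to $s\in\bc$, in the supremum norm over a nondegenerate compact interval $I\subset(0,r)$ of values of $\zeta$. If $H^{-2}<r$ and $a\geq0$, then
\[
\int_H^\infty h^{-1-a-s}G(s,h^{-2})\,dh
\]
extends meromorphically to $\bc$.
\end{Lem}

\begin{proof}
After multiplying by a nonzero entire function of $s$, we may assume that the extension over $I$ is entire. Write $G=\sum_jG_j(\zeta)(s-d-1)^j$. The subharmonic functions $\frac1j\log\|G_j\|$ are locally uniformly bounded above, and they tend to $-\infty$ uniformly on $I$. By the two constants theorem they tend to $-\infty$ locally uniformly in the disk. Thus $G$ is holomorphic on $\bc\times\{|\zeta|<r\}$. Writing $G=\sum_jg_j(s)\zeta^j$, the integral equals $\sum_jg_j(s)H^{-s-a-2j}/(s+a+2j)$, which is meromorphic.
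\end{proof}

\subsection{Proof of Theorem \ref{growth}}

In \eqref{chain}, integrals over compact sets preserve continuation. So only the cusps need attention. We may replace each cusp group by its translation subgroup $\Lambda$, which multiplies the integral by a constant.

We first show that $U$ continues. Consider a cusp of $S$, lying in the wall $y=0$ of a boundary cusp. Let $x$ range over a compact subset of $\wt M$, and write $\gamma x=(y',\xi',h')$. Both $y'$ and $h'$ are bounded. The hyperbolic cosine of the distance from $(0,\xi,h)$ to $\gamma x$ is $(h^2+h'^2+y'^2+|\xi-\xi'|^2)/(2hh')$. Unfolding $\Lambda$, we see that the integral of $\Pi$ over the cross-section at height $h$, against $d\xi$, is $h^{d-1-s}G(s,h^{-2})$, where
\[
G(s,\zeta)=\sum_{\gamma\in\Lambda\backslash\Gamma}(2h')^s\int_{\br^{d-1}}\big(1+|\xi|^2+\zeta(h'^2+y'^2)\big)^{-s}d\xi .
\]
Since $\sum h'^{\re s}$ converges locally uniformly for $\re s>d$, this is holomorphic there for small $|\zeta|$. For small real $\zeta>0$ it continues, by Lemma \ref{poincare}, because the cross-sections are compact. The volume element of $S$ is $h^{-d}\,d\xi\,dh$, so Lemma \ref{hartogs} applies with $a=0$. Hence $U$ continues.

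Next we integrate $U$ over a boundary cusp of $M$, where the volume element is $h^{-d-1}\,dy\,d\xi\,dh$. Each of the two walls contributes a multiple of
\[
\int_H^\infty\!\int_0^W(1+y^2/h^2)^{-s/2}\,h^{-d-1}\,dy\,dh,
\]
which is entire. Every other $P\in\mathcal P$ is a hemisphere, with some center $(y_0,\xi_0)$ and radius $R$, and
\[
\sinh\tau_P=\frac{h^2+(y-y_0)^2+|\xi-\xi_0|^2-R^2}{2hR}.
\]
The integral of these terms over the cross-section at height $h$ is $h^{d-1-s}G(s,h^{-2})$, where now
\[
G(s,\zeta)=\sum_P(2R)^s\int_0^W\!\!\int_{\br^{d-1}}\Big[\big(1+|\xi|^2+\zeta((y-y_0)^2-R^2)\big)^2+4\zeta R^2\Big]^{-s/2}d\xi\,dy
\]
and $P$ runs over the hemispheres modulo $\Lambda$. They bound disjoint half-balls, so $\sum R^d<\infty$. Hence $G$ is again holomorphic for $\re s>d$ and small $|\zeta|$. As $U$ continues, Lemma \ref{hartogs} applies with $a=1$. An internal cusp is treated in the same way: there are no walls, $y$ becomes one of the coordinates of $\xi\in\br^d$, and $a=0$. Thus $Z$ is meromorphic on $\bc$.

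From $e^t=\cosh t\,(1+\sqrt{1-\sech^2t})$ we get, for each $J$,
\[
e^{(d-s)t}=\sum_{j<J}b_j(s)\cosh^{d-s-2j}t+O\big(e^{(d-\re s-2J)t}\big),
\]
with entire $b_j$ and $b_0=2^{d-s}$, locally uniformly in $s$. Multiply by $T$ and integrate. This shows that $M_L(z)=1+z\int_0^\infty e^{zt}T\,dt$ extends meromorphically to $\bc$.

We now locate the first pole. If $\delta>\rho$, then $w_0>0$ by Theorem \ref{LPS}. Theorem \ref{tail}, Lemmas \ref{ode} and \ref{dim}, and \eqref{cfun} give
\[
T(t)\sim C_Me^{-\beta t},\qquad C_M=w_0\,c(\delta)>0 .
\]
So $M_L$ converges for $\re z<\beta$ and has a simple pole at $\beta$.

If $\delta\leq\rho$, then $n=2$ by Lemma \ref{dim}, and $M$ is compact because a cusp would force $\delta>1/2$ \cite{Be}. By Theorem \ref{GMT}, $\Pi$ converges for $s>\delta$, and $(s-\delta)\Pi$ has a positive limit at each pair of points as $s\downarrow\delta$. By Lemma \ref{poincare}, $\Pi$ therefore has a simple pole at $\delta$ with positive residue. Here $B(s)$ is finite and positive for $s>0$. So \eqref{chain} shows that $Z$ converges for $s>\delta$ and has a simple pole at $\delta$. The case $J=1$ of the expansion above transfers this to $M_L$ at $z=\beta$.

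In both cases $E[e^{\beta L}]=\infty$ by monotone convergence, and $\beta$ is the only pole in the disk $|z|\leq\beta$. The Taylor coefficients of $M_L$ at $0$ are $A_k/k!$. Subtracting the principal parts at the poles in $|z|\leq R$ and applying Cauchy's estimate gives both expansions. \qed

\section{Surface Case}

We prove Theorem \ref{sharp} by opening cusps of a modular curve. The boundary lengths are chosen so that many orthogeodesics have almost the same length, and this coincidence is visible at about $t$ different dyadic scales. All implied constants in this section are absolute.

Let $K$ be a large integer and $N$ a prime in $[K^{100},2K^{100}]$. The letters $a$ and $b$ denote integers with $1\leq a<N/2$ and $K\leq b\leq K^2$. We write $\varphi$ and $\mu$ for the Euler and M\"obius functions.

\subsection{An arithmetic estimate}

For $y,v,r>0$ define
\begin{gather*}
R_b(y)=\frac1{N^2}\sum_aa\sum_{\substack{c\equiv ab\ (N)\\|c|\leq aby}}\frac{\varphi(|c|)}{|c|},\qquad
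\Phi(v)=4v\int_\br\sqrt{\big(v^{-4}\sech^4(u/2)-1\big)_+}\;du,\\
J_b(r)=\iint\Phi(yy'/r)\,dR_b(y)\,dR_b(y').
\end{gather*}

\begin{Lem}\label{arith}
There are a polynomial $Q_b$ of degree at most $2$ and a number $\sigma_b\gg\varphi(b)^3/b^4$ such that
\[
\frac{J_b(r)}r=Q_b(\log r)+O(b^{-9/8})-
\begin{cases}\sigma_b&\text{if }r=1,\\0&\text{if }K^{-1/2}\leq|\log r|\leq1.\end{cases}
\]
\end{Lem}

\begin{proof}
\emph{Step 1: the function $R_b$.} Put
\[
\varrho=\frac{2b}{N^3}\sum_aa^2\sum_{(j,N)=1}\frac{\mu(j)}{j^2}=\frac b{12\zeta(2)}+O(b/N),\qquad e(y)=R_b(y)-\varrho y .
\]
Each $c$ is nonzero and arises from at most one $a$, so $R_b(y)\ll by$. Using $\varphi(|c|)/|c|=\sum_{j\mid c}\mu(j)/j$ for each fixed $a$ gives $e(y)\ll\log(Ny)$ for $y\geq1$.

For $y\leq b^{20}$ we need more. Write $c=ab+kN$ and $x=a/N$, so that the condition $|c|\leq aby$ reads
\[
-xb(y+1)\leq k\leq xb(y-1).
\]
For fixed $k$ this restricts $a$ to an interval, on which $|c|\leq N^2$. Put $q_j=\gcd(b,j)$. The condition $j\mid c$ selects one class of $a$ modulo $j/q_j$ if $q_j\mid k$, and none otherwise. So the sum of $\varphi(|c|)/|c|$ over a subinterval $I$ is
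\[
|I|\sum_{j:\ q_j\mid k}\frac{\mu(j)q_j}{j^2}+O(\log N).
\]
Insert the weight $a/N^2$ by partial summation, and sum over the $O(b^{21})$ values of $k$. The total error is $O(b^{21}N^{-1}\log N)=O(b^{-2})$. With $\varsigma(v)=\frac12-\{v\}$, the number of multiples of $q$ in the range of $k$ is
\[
2xby/q+\varsigma(xb(y-1)/q)+\varsigma(xb(y+1)/q).
\]
Therefore $e(y)=h(y-1)+h(y+1)+O(b^{-2})$, where
\[
h(v)=\sum_j\frac{\mu(j)q_j}{j^2}\,H(bv/q_j),\qquad H(v)=\int_0^{1/2}x\,\varsigma(xv)\,dx .
\]
Away from $0$ the function $H$ is odd. It is $O(1/(1+|v|))$ and Lipschitz on $(0,\infty)$, and $H(0+)=1/16$. Hence $h$ is odd away from $0$, it is $O(b)$-Lipschitz on $(0,\infty)$, and
\begin{gather*}
|h(v)|\ll\frac{\sum_jq_j^2/j^2}{1+b|v|}\leq\frac{b^{o(1)}}{1+b|v|},\\
h(0+)=\frac1{16}\prod_{p\mid b}(1-p^{-1})\prod_{p\nmid b}(1-p^{-2})\gg\frac{\varphi(b)}b .
\end{gather*}

\emph{Step 2: localization.} Let $g(y)=h(\log y)$ for $|\log y|\leq b^{-2/3}$, and $g(y)=0$ otherwise. For the norm $\|f\|^2=\int_0^\infty|f|^2y^{-5/4}dy$, we claim that
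\begin{equation}\label{norms}
\|g\|\leq b^{-1/2+o(1)},\qquad\|e-g\|\leq b^{-2/3+o(1)}.
\end{equation}
The first bound follows from the decay of $h$. For the second, the Lipschitz bound gives $e-g\ll b^{-1/3}$ where $|\log y|\leq b^{-2/3}$. On the rest of $[b^{-2},b^{20}]$ use $|e|\leq b^{-1+o(1)}(1+|y-1|^{-1})$. Use $e\ll by$ below $b^{-2}$, and $e\ll\log(Ny)$ above $b^{20}$. Each range contributes at most $b^{-4/3+o(1)}$ to $\|e-g\|^2$.

\emph{Step 3: Mellin inversion.} In terms of the beta function,
\[
\Phi^*(w):=\int_0^\infty\Phi(v)v^{w-1}dv=2\,\mathrm B\Big(\frac{w+1}2,\frac12\Big)\,\mathrm B\Big(\frac{w-1}4,\frac32\Big).
\]
Its only pole in $\re w>0$ is a simple pole at $1$. By Stirling's formula, $w^2\Phi^*(w)=c_1+O(1/|w|)$ at infinity in vertical strips, with $c_1>0$. Write $\tilde f(w)=\int_0^\infty f(y)y^{-w-1}dy$. Then
\[
J_b(r)=\frac1{2\pi i}\int_{\re w=2}w^2\Phi^*(w)\,\tilde R_b(w)^2\,r^w\,dw .
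\]
The function $\tilde R_b$ extends to $\re w>0$ as
\[
\int_0^1R_b\,y^{-w-1}dy+\int_1^\infty e\,y^{-w-1}dy+\frac\varrho{w-1}.
\]
This tends to $0$ at infinity in the strip $1/8\leq\re w\leq2$, and equals $\tilde e(w)$ when $\re w=1/8$. Move the contour to that line. The triple pole at $1$ contributes $rQ_b(\log r)$.

By Plancherel's theorem and \eqref{norms}, replacing $\tilde e$ by $\tilde g$ changes the remaining integral by at most $b^{-7/6+o(1)}$. We have $|\tilde g|\leq b^{-1+o(1)}$. Splitting the line at $|w|=b$, we see that replacing $w^2\Phi^*$ by $c_1$ changes the integral by at most $b^{-2+o(1)}$. What is left is $c_1\int g(y)g(r/y)\,dy/y$. This vanishes when $|\log r|\geq K^{-1/2}$. At $r=1$ it equals $-\sigma_b$, where
\[
\sigma_b=c_1\int_{|v|\leq b^{-2/3}}h(v)^2\,dv\gg\frac{h(0+)^3}b
\]
by the Lipschitz bound.
\end{proof}

\subsection{The surfaces}

The cusps of $\bh^2/\Gamma_1(N)$ are represented by primitive vectors $v\in\mathbb Z^2$, up to sign. Let $\alpha_a$ be the cusp given by $v\equiv\pm(a,0)$ modulo $N$; it has width $1$. Let $\gamma_b$ be the cusp of $(1,b)$; it has width $N$.

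Geodesics from $\gamma_b$ to $\alpha_a$ correspond to primitive vectors $v\equiv(a,0)$, modulo $v\mapsto v+Nc\,(1,b)$, where $c=v_1b-v_2$. Thus $c\equiv ab$ modulo $N$, and each such $c$ occurs $\varphi(|c|)$ times. The length of such a geodesic between the horocycles of length $1$ is $\log(Nc^2)$.

Let $\epsilon=N^{-C_0}$, where $C_0$ is a large absolute constant, and put
\[
t_0=2\log(4N/\epsilon^2)\asymp\log K.
\]
Fix a pants decomposition. Keeping the other Fenchel--Nielsen coordinates, replace each $\alpha_a$ by a boundary geodesic of length $\epsilon a^2$, and each $\gamma_b$ by one of length $\epsilon b^2$. Call the result $Y$.

The \emph{reduced collar} of a boundary geodesic of length $l<2$ is its $\log(2/l)$-neighborhood. That of a cusp is bounded by the horocycle of length $1$. Buser, Makover, Muetzel and Silhol \cite{BMMS} prove the following for $l\leq1/2$. The pairs of pants with boundary lengths $(l_1,l_2,l)$ and $(l_1,l_2,0)$, with their reduced collars removed, are related by a $(1+\frac52l^2)$-bi-Lipschitz map that respects the standard parametrizations of the boundary curves.

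At depth $u$ inside a reduced collar, the metric is $du^2+e^{-2u}(1+l^2e^{2u}/4)^2d\vartheta^2$. So these maps combine and extend to a $(1+O(\epsilon))$-bi-Lipschitz map between the modular curve and $Y$, defined down to depth $\frac14\log(1/\epsilon)$ in the collars that we changed. Call the length of an orthogeodesic between its initial and final reduced collars its \emph{reduced length}. An arc of reduced length less than $\frac14\log(1/\epsilon)$ stays where the map is defined, and this holds in either surface. For such arcs from $\gamma_b$ to $\alpha_a$, the full length in $Y$ is therefore
\begin{equation}\label{length}
t_0/2+2\log y+O(\epsilon\log N),\qquad y=|c|/(ab).
\end{equation}

For $\theta\in[0,1]$, let $M_\theta$ consist of two copies of $Y$, glued along each $\gamma_b$ with a twist of length $\theta\epsilon b^2$. Let $M'$ be $Y$ with a twice-punctured disk attached to each $\gamma_b$. These surfaces have boundary lengths $2V_0$ and $V_0$, where $V_0=\epsilon\sum a^2\asymp\epsilon N^3$.

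\begin{Lem}\label{compare}
There is a number $\Xi\asymp e^{-t_0/2}$ such that, for $t=t_0+2\log r$ with $|t-t_0|\leq1$,
\[
\int_0^1\big(T_{M'}(t)-T_{M_\theta}(t)\big)\,d\theta=\Xi\,\Big(\sum_b\frac{J_b(r)}r+O(1)\Big).
\]
\end{Lem}

\begin{proof}
An orthogeodesic that crosses $\bigcup\gamma_b$ twice passes through six reduced collars. Its length is then at least $6\log(2/(\epsilon N^2))>t_0+1$. The orthogeodesics with no crossing contribute equally to $T_{M'}$ and $T_{M_\theta}$ in \eqref{law}. Hence
\[
T_{M'}(t)-T_{M_\theta}(t)=\frac1{V_0}\sum_{\ell<t}2\arcosh(\tanh t\coth\ell),
\]
where the sum is over the orthogeodesics of $M_\theta$ that go from the first copy of $Y$ to the second with one crossing.

Such an arc is specified by $b$, by an orthogeodesic from $\gamma_b$ to some $\alpha_a$ in each copy, and by a winding number. Let $\ell_1,\ell_2$ be the lengths of these two orthogeodesics, and $u$ the signed distance between their feet along a lift of $\gamma_b$. Averaging over $\theta$ replaces the sum over winding numbers by $\int_\br du/(\epsilon b^2)$. The formula for a crossed right-angled hexagon \cite[Chapter 2]{Bu} is
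\[
\cosh\ell=\sinh\ell_1\sinh\ell_2\cosh u+\cosh\ell_1\cosh\ell_2 .
\]
So $\ell\geq\ell_1+\ell_2$ and $\ell=\ell_1+\ell_2+2\log\cosh(u/2)+O(\epsilon)$. Also
\[
2\arcosh(\tanh t\coth\ell)=4(1+O(\epsilon))\,e^{-t}\sqrt{e^{2(t-\ell)}-1}.
\]

Only arcs of reduced length at most $10\log N+O(1)$ contribute, so \eqref{length} applies. There are $N^{O(1)}$ contributing pairs, and for them $u\ll\log N$ and $e^{t-\ell}\leq N^{O(1)}$, with exponents independent of $C_0$. As the square root is H\"older continuous, dropping the error terms changes the sum by at most $e^{-t}\epsilon^{-2/3}N^{O(1)}$. For large $C_0$ this is $O(e^{-t_0}/\epsilon)$.

Once they are dropped, a pair with parameters $y,y'$ contributes $e^{-t}\Phi(v)/(v\,\epsilon b^2)$, where $v=yy'/r$. The counting measure for the parameter $y$ is $N^2by\,dR_b(y)$. The total is thus $N^4\epsilon^{-1}e^{-t_0}\sum_bJ_b(r)/r$. The lemma follows with
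\[
\Xi=\frac{N^4e^{-t_0}}{\epsilon V_0}\asymp\frac N{\epsilon^2}\,e^{-t_0}=\frac14\,e^{-t_0/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Fix an integer $p\geq2$, independent of $K$, such that $K^{-p}\leq e^{-t_0/2}$. Apply the finite difference
\[
\mathcal Df=\sum_{j=-p}^p(-1)^j\binom{2p}{p+j}f\big(t_0+2jK^{-1/2}\big)
\]
to both sides of Lemma \ref{compare}. It annihilates the polynomials of Lemma \ref{arith}. Since $\sum_b\varphi(b)/b^2\gg\log K$, H\"older's inequality gives $\sum_b\sigma_b\gg\log K$. Therefore
\[
\Big|\int_0^1\mathcal D(T_{M'}-T_{M_\theta})\,d\theta\Big|\gg e^{-t_0/2}\log K\gg t_0e^{-t_0/2}.
\]

By Lemma \ref{ode} and the differential equation, each derivative of $\psi_\lambda$ is bounded uniformly for $0\leq\lambda\leq1/4$. As $\sum|w_j|\leq C_2$ for every surface, the main terms of Theorem \ref{tail} contribute only $O(K^{-p})=O(e^{-t_0/2})$ to the left side. So one of the surfaces $M'$ or $M_\theta$ satisfies $|\mathcal E(t)|\gg te^{-t/2}$ at one of the points $t=t_0+2jK^{-1/2}$. Letting $K\to\infty$ completes the proof. \qed

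\end{document}
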